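\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\der}{\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\CT}{CT}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{Dwork congruences without ghosts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\leftskip3pc \rightskip\leftskip \parindent0pt \Small
{\it Key words\/}: Dwork congruences; constant terms; exact Laurent polynomials; KZ equations.

\smallskip
{\it 2020 Mathematics Subject Classification\/}: 11D79 (12H25, 32G34, 33C05)
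\par}

\begin{abstract}
We give a short proof of the Dwork-type congruences of Varchenko and Zudilin for tuples of Laurent polynomials. A $2\times2$ determinant in two copies of the variables is shown, by one induction, to be a sum of derivatives. The congruences then follow because a derivative has no constant term. The proof needs fewer hypotheses than the original one and works for every prime.

The same determinant gives congruences for truncated series and for logarithmic derivatives. From the latter we recover the invariant line subbundle of the simplest $p$-adic KZ connection.
\end{abstract}

{\small\tableofcontents\par}

\section{Introduction}

Let $p$ be an odd prime, and let $F_s(x)$ be the sum of the first $p^s$ terms of the hypergeometric series $F(x)={}_2F_1(\frac12,\frac12;1;x)$. In \cite{Dw} Dwork used the congruences
\begin{equation}\label{dwork}
F_{s+1}(x)\,F_{s-1}(x^p)\equiv F_s(x)\,F_s(x^p)\pmod{p^s}
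\end{equation}
to continue the ratio $F(x)/F(x^p)$ beyond the open $p$-adic unit disc. Congruences of this kind were later found for the constant terms of powers of a Laurent polynomial by Samol and van Straten \cite{SvS}, Mellit \cite{Me}, and Mellit and Vlasenko \cite{MV}.

Varchenko and Zudilin \cite{VZ1} replaced the powers of one polynomial by the products $\tilde a=\La_0\La_1^p\cdots\La_{l-1}^{p^{l-1}}$ attached to tuples $a=(\La_0,\dots,\La_{l-1})$ of Laurent polynomials in variables $t$ and parameters $z$. Write $\CT_t$ for the constant term in $t$, write $*$ for concatenation, and let $a'$ be $a$ without its first entry. Their main result \cite[Theorem~2.9]{VZ1} is the congruence
\begin{equation}\label{intro}
\CT_t(\wt{a*b})(z)\,\CT_t(\wt{a'*c})(z^p)\equiv
\CT_t(\wt{a'*b})(z^p)\,\CT_t(\wt{a*c})(z)\pmod{p^{l}},
\end{equation}
valid for odd $p$ when the four tuples in it are admissible (Definition~\ref{def adm}).

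The proof in \cite{VZ1} follows Mellit. It expands each factor into ghost terms, groups their products into indecomposable blocks, and matches the terms that survive modulo $p^l$ by a bijection. A second method, due to Vlasenko \cite{Vl} and adapted to tuples in \cite{VZ2}, defines the ghosts recursively. It proves their divisibility by one induction, derives a convolution identity, and then telescopes and inverts ratios of Hasse--Witt matrices in another induction; these matrices are assumed nondegenerate modulo $p$. Ghosts are also the tool in \cite{SmV} and in the recent paper \cite{Ko}. Beukers and Vlasenko \cite{BV1,BV2} avoid them, for a single polynomial with invertible Hasse--Witt matrix, by constructing a unit-root crystal from the Cartier operator on a completed module of rational functions. For a special family of master polynomials, Kartik and Smirnov \cite{KS} argue through a $q$-deformation.

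In this paper we prove \eqref{intro} with no ghosts, no crystals and no inversion of constant terms. The difference of the two sides is the constant term of a single Laurent polynomial in two copies $t,u$ of the variables. Modulo $p^l$ this polynomial is a $p^l$-th power times the determinant
\[
\tilde a(t,z)\,\wt{a'}(u^p,z^p)-\wt{a'}(t^p,z^p)\,\tilde a(u,z).
\]
We show that the determinant is a sum of derivatives. Since $p^l$-th powers commute with derivatives modulo $p^l$, the congruence follows. The complete proof occupies Section~\ref{sec 2}. It assumes only that $a$ is admissible, puts no condition on $b$ and $c$, and allows $p=2$.

Two ingredients are borrowed. The recognition of sums of derivatives by the divisibility of their coefficients goes back to Katz \cite{Ka}; see \cite[Lemma~2.2]{BV1}. Pairing derivatives with $p^l$-th powers is the idea behind the periods modulo $m$ of Beukers and Vlasenko \cite[Lemma~5.1]{BV1}, whose work is the closest to ours. Both facts are reproved, in the form we need, in Lemma~\ref{lem ex}. Skew-symmetry also removes unwanted coefficients in \cite{SmV,KS,Ko}, where it is a property of the given master polynomials. Our contribution is the doubling of variables and the induction in Lemma~\ref{lem det}, which we have not found in the literature.

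Sections~\ref{sec 3} and~\ref{sec 4} are not needed for \eqref{intro}. In Section~\ref{sec 3} we read off several other known congruences from the same lemma. In Section~\ref{sec 4} we derive the application to the Knizhnik--Zamolodchikov (KZ) equations given in \cite{VZ1}.

\section{On exact polynomials}\label{sec 2}

Let $p$ be any prime.

\subsection{Tuples of Laurent polynomials}

Let $t=(t_1,\dots,t_r)$, $z=(z_1,\dots,z_{r'})$ and $R=\Z_p[z^{\pm1}]$. We regard Laurent polynomials in $t,z$ as elements of $R[t^{\pm1}]$, so exponents, Newton polytopes $N(F)$ and constant terms never refer to $z$. The \emph{exponents} of $F$ are the vectors $n$ for which the coefficient of $t^n$ is nonzero.

Put $F^\si(t,z)=F(t^p,z^p)$, so that $\CT_t(F^\si)(z)=\CT_t(F)(z^p)$. Raising the congruence $F^p\equiv F^\si\pmod p$ repeatedly to the power $p$ gives
\begin{equation}\label{frob}
F^{p^k}\equiv (F^\si)^{p^{k-1}}\pmod{p^k},\qquad k\ge1.
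\end{equation}
We keep the notation $\tilde a$, $a'$, $a*b$ of the introduction, with $\tilde a=1$ for the empty tuple. If $a$ has length $k\ge1$ and $b$ is any tuple, then by \eqref{frob}
\begin{equation}\label{concat}
\wt{a*b}=\tilde a\cdot\tilde b^{\,p^k},\qquad
(\wt{a'*b})^\si\equiv(\wt{a'})^\si\cdot\tilde b^{\,p^k}\pmod{p^k}.
\end{equation}

\begin{defn}[\cite{VZ1}]\label{def adm}
We call $(\La_0,\dots,\La_{l-1})$ \emph{admissible} if
\[
\big(N(\La_i)+pN(\La_{i+1})+\dots+p^{j-i}N(\La_j)\big)\cap p^{j-i+1}\Z^r=\{0\}
\]
whenever $0\le i\le j<l$.
\end{defn}

In particular, if $a*b$ is admissible, then so is $a$.

\subsection{Exact and closed polynomials}

Let $x=(x_1,\dots,x_d)$ and $\theta_i=x_i\,\der/\der x_i$. An element of $R[x^{\pm1}]$ is \emph{exact} if it has the form $\sum_i\theta_iG_i$ with $G_i\in R[x^{\pm1}]$. Such an element has constant term zero. We say that $F$ is \emph{exact modulo $p^k$} if it is congruent to an exact polynomial modulo $p^k$, and that $H$ is \emph{closed modulo $p^k$} if $\theta_iH\equiv0\pmod{p^k}$ for all $i$. Every $p^k$-th power is closed modulo $p^k$.

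\begin{lem}\label{lem ex}
Let $F$ be exact modulo $p^k$, where $k\ge0$.
\begin{enumerate}
\item[\textup{(i)}] If $H$ is closed modulo $p^k$, then $FH$ is exact modulo $p^k$.
\item[\textup{(ii)}] If $F$ has no exponent in $p^{k+1}\Z^d$, then $F$ is exact.
\end{enumerate}
\end{lem}

\begin{proof}
Write $F=\sum_i\theta_iG_i+p^kE$. Then $FH\equiv\sum_i\theta_i(G_iH)\pmod{p^k}$, which is (i).

For (ii), since $\theta_ix^n=n_ix^n$, we may delete from $E$ and from the $G_i$ all terms with exponent in $p^{k+1}\Z^d$. For each remaining term $ex^n$ of $E$, some $n_i$ divides $p^k$ in $\Z_p$. Hence $p^kex^n=\theta_i\big((p^k/n_i)\,ex^n\big)$ is exact.
\end{proof}

\subsection{A determinant}

\begin{lem}\label{lem det}
Let $A_k,B_k\in R[t^{\pm1}]$, $k=1,\dots,l$, have the following properties.
\begin{enumerate}
\item[\textup{(a)}] Neither $A_k$ nor $B_k$ has a nonzero exponent in $p^k\Z^r$.
\item[\textup{(b)}] For each $k<l$ there is a polynomial $H_k$, closed modulo $p^k$, such that
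\[
A_{k+1}\equiv A_kH_k,\qquad B_{k+1}\equiv B_kH_k\pmod{p^k}.
\]
\end{enumerate}
Then for all $F,G\in R[t^{\pm1}]$ closed modulo $p^l$ we have
\begin{equation}\label{det}
\CT_t(A_lF)\,\CT_t(B_lG)\equiv\CT_t(B_lF)\,\CT_t(A_lG)\pmod{p^l}.
\end{equation}
\end{lem}

\begin{proof}
Take a second copy $u$ of the variables $t$, with the same parameters $z$, and put
\[
D_k=A_k(t)B_k(u)-B_k(t)A_k(u)\in R[t^{\pm1},u^{\pm1}].
\]
We prove by induction that $D_k$ is exact. By (a), it has no nonzero exponent in $p^k\Z^{2r}$, and its constant term cancels. So by Lemma~\ref{lem ex}(ii) it suffices to show that $D_k$ is exact modulo $p^{k-1}$. For $k=1$ there is nothing to show. For $k>1$ this follows from Lemma~\ref{lem ex}(i), because (b) gives
\[
D_k\equiv D_{k-1}\cdot H_{k-1}(t)H_{k-1}(u)\pmod{p^{k-1}}.
\]

By Lemma~\ref{lem ex}(i) again, $D_l\cdot F(t)G(u)$ is exact modulo $p^l$. Its constant term in $t,u$ is therefore divisible by $p^l$, and this is \eqref{det}.
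\end{proof}

\subsection{The congruence for tuples}

\begin{thm}\label{thm main}
Let $a$ be an admissible tuple of length $l\ge1$, and let $b,c$ be arbitrary, possibly empty, tuples of Laurent polynomials in $t,z$ over $\Z_p$. Then
\[
\CT_t(\wt{a*b})(z)\,\CT_t(\wt{a'*c})(z^p)\equiv
\CT_t(\wt{a'*b})(z^p)\,\CT_t(\wt{a*c})(z)\pmod{p^{l}}.
\]
\end{thm}

\begin{proof}
Let $a=(\La_0,\dots,\La_{l-1})$ and put
\[
A_k=\La_0\La_1^p\cdots\La_{k-1}^{p^{k-1}},\qquad
B_k=\big(\La_1\La_2^p\cdots\La_{k-1}^{p^{k-2}}\big)^\si,\qquad B_1=1.
\]
Property (a) is admissibility, used with $(i,j)=(0,k-1)$ for $A_k$ and with $(i,j)=(1,k-1)$ for $B_k$, $k>1$. Property (b) holds with $H_k=\La_k^{p^k}$ by \eqref{frob}. Apply Lemma~\ref{lem det} with $F=\tilde b^{\,p^l}$ and $G=\tilde c^{\,p^l}$. By \eqref{concat}, congruence \eqref{det} is the required one.
\end{proof}

Theorem~\ref{thm main} contains \cite[Theorem~2.9]{VZ1}.

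\section{Further congruences}\label{sec 3}

\subsection{Powers of one polynomial}

Let $\La\in R[t^{\pm1}]$ be such that $0$ is the only interior lattice point of $N=N(\La)$. For $0\le n<p^k$ the polytope $nN$ lies in the interior of $p^kN$, and so
\begin{equation}\label{interior}
nN\cap p^k\Z^r=\{0\}.
\end{equation}
Put $C(n;z)=\CT_t(\La^n)$ and $f_s(X,z)=\sum_{n=0}^{p^s-1}C(n;z)X^n$. Without the parameters $z$, the next two congruences are those of \cite{SvS,Me} and \cite{MV}.

\begin{cor}\label{cor powers}
For $n,m\ge0$ and $s\ge1$ we have, modulo $p^s$,
\begin{align}
\label{II}
C(n+mp^s;z)\,C([n/p];z^p)&\equiv C([n/p]+mp^{s-1};z^p)\,C(n;z),\\
\label{I}
f_{s+1}(X,z)\,f_{s-1}(X^p,z^p)&\equiv f_s(X^p,z^p)\,f_s(X,z).
\end{align}
\end{cor}

\begin{proof}
Write $n=n_0+n_1p+\dots+n_{s-1}p^{s-1}+qp^s$ with $0\le n_i<p$. The tuple $a=(\La^{n_0},\dots,\La^{n_{s-1}})$ is admissible by \eqref{interior}. Theorem~\ref{thm main} with $b=(\La^{q+m})$ and $c=(\La^q)$ gives \eqref{II}.

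For \eqref{I}, count $X$ among the parameters and put
\[
A_k=\sum_{n=0}^{p^k-1}(X\La)^n,\qquad B_k=A_{k-1}^\si,\qquad
H_k=\sum_{j=0}^{p-1}(X\La)^{jp^k}.
\]
Property (a) follows from \eqref{interior}. The polynomial $H_k$ is closed modulo $p^k$, and $A_{k+1}=A_kH_k$. For $k\ge1$, formula \eqref{frob} gives $B_{k+1}=B_kH_{k-1}^\si\equiv B_kH_k\pmod{p^k}$. Now apply Lemma~\ref{lem det} with $l=s$, $F=H_s$ and $G=1$.
\end{proof}

For example, let $p$ be odd and $\La=(t-1)(1-x/t)$. The polynomials
\[
P_s(x)=C\Big(\frac{p^s-1}2;x\Big)=(-1)^{(p^s-1)/2}\sum_k\binom{(p^s-1)/2}{k}^2x^k
\]
are the $p^s$-approximations of the Legendre period studied in \cite{VZ1}. Congruence \eqref{II} with $n=(p^s-1)/2$ and $m=(p-1)/2$ says that they satisfy \eqref{dwork}.

\subsection{Derivatives}

The following is a division-free form of the scalar case of \cite[Theorem~2.8]{VZ2}.

\begin{cor}\label{cor der}
Let $a$ be an admissible tuple of length $l\ge1$, let $b$ be any tuple, and let $\der=\der/\der z_i$. Then
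\[
\CT_t(\wt{a*b})\cdot\der\CT_t(\tilde a)\equiv\der\CT_t(\wt{a*b})\cdot\CT_t(\tilde a)\pmod{p^l}.
\]
\end{cor}

\begin{proof}
Take $A_k$ and $H_k$ as in the proof of Theorem~\ref{thm main}, and put $B_k=\der A_k$. Every exponent of $B_k$ is an exponent of $A_k$, so (a) holds. Since $\der$ annihilates $p^k$-th powers modulo $p^k$, property (b) holds too, and $B_l\,\tilde b^{\,p^l}\equiv\der(\wt{a*b})\pmod{p^l}$. Apply Lemma~\ref{lem det} with $F=\tilde b^{\,p^l}$ and $G=1$.
\end{proof}

\section{KZ equations}\label{sec 4}

\subsection{The connection and its polynomials}

In this section $p$ is odd, $z=(z_1,z_2,z_3)$ and $\der_i=\der/\der z_i$. The KZ connection of \cite[Section~6]{VZ1} acts on functions with values in $W=\{I\in\Q_p^3\mid I_1+I_2+I_3=0\}$ by
\[
\nabla_i=\der_i-\frac12\sum_{j\ne i}\frac{\Omega_{ij}}{z_i-z_j},\qquad i=1,2,3,
\]
where $\Omega_{ij}+1$ is the transposition of the $i$-th and $j$-th coordinates. For $s\ge1$ put $M=(p^s-1)/2$, and let $T_s(z)$ be the coefficient of $t^{p^s-1}$ in the master polynomial
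\[
\Phi_s=\big((t-z_1)(t-z_2)(t-z_3)\big)^M.
\]
Put $\mathfrak D=\{z\in\Z_p^3\mid |T_1(z)|_p=1\}$; this set contains $(1,0,0)$. Let $\mathcal O$ be the $p$-adic completion of $\Z_p[z,1/T_1]$. Its elements define analytic functions on $\mathfrak D$, and the derivations $\der_i$ act on it continuously.

\subsection{The invariant line subbundle}

\begin{thm}[{\cite[Section~6]{VZ1}}]
The vectors $(\der_1T_s,\der_2T_s,\der_3T_s)/T_s$ converge in $\mathcal O^3$. Their limit $\eta=(\eta_1,\eta_2,\eta_3)$ takes values in $W$ and vanishes nowhere on $\mathfrak D$. At the points of $\mathfrak D$ with distinct coordinates we have $\nabla_i\eta=-\eta_i\,\eta$ for $i=1,2,3$. Thus $\eta$ spans a line subbundle of $W\times\mathfrak D$ invariant under the KZ connection.
\end{thm}

\begin{proof}
Put $h=t^{1-p}\Phi_1$. Then $T_s=\CT_t(h^{1+p+\dots+p^{s-1}})$. The tuples $(h,\dots,h)$ are admissible because
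\[
(1+p+\dots+p^{k-1})\,N(h)=[1-p^k,\,(p^k-1)/2].
\]
Theorem~\ref{thm main} with $a=(h)$ and $c$ empty gives $T_{s+1}\equiv T_1T_s^p\pmod p$. So every $T_s$ is congruent modulo $p$ to a power of $T_1$, and is a unit of $\mathcal O$. Corollary~\ref{cor der} now gives $\der_iT_{s+1}/T_{s+1}\equiv\der_iT_s/T_s\pmod{p^s}$, which proves the convergence.

The polynomial $T_s$ is homogeneous of degree $M$. Direct differentiation shows that
\[
\sum_i\der_i\Phi_s=-\frac{\der\Phi_s}{\der t},\qquad
(z_i-z_j)\,\der_i\der_j\Phi_s=-M(\der_i\Phi_s-\der_j\Phi_s),
\]
and the coefficient of $t^{p^s-1}$ in $\der\Phi_s/\der t$ is divisible by $p^s$. Take the coefficient of $t^{p^s-1}$ in these two identities, adjoin Euler's identity for $T_s$, divide by $T_s$ and let $s\to\infty$. Since $M\to-1/2$, we obtain
\[
\sum_i\eta_i=0,\qquad
(z_i-z_j)(\der_i\eta_j+\eta_i\eta_j)=\frac{\eta_i-\eta_j}2,\qquad
\sum_iz_i\eta_i=-\frac12 .
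\]
By the first relation $\eta$ takes values in $W$, and by the third it never vanishes. The second says that the $j$-th coordinate of $\nabla_i\eta+\eta_i\eta$ is zero for $j\ne i$. This vector lies in $W$, so its $i$-th coordinate is zero as well.
\end{proof}

\section{Concluding remarks}

\subsection{The hypothesis on $a$}
Only the cases $i=0$ and $i=1$ of Definition~\ref{def adm} enter the proof of Theorem~\ref{thm main}. Some hypothesis on $a$ is necessary: for $a=(1+t^p)$, $b=(t^{-1})$ and $c$ empty, the two sides of \eqref{intro} are $1$ and $0$.

\subsection{Other coefficients}
The proof of Theorem~\ref{thm main} applies unchanged to any commutative $\Z_p$-algebra $R$ with a ring endomorphism $\si$ such that $\si(f)\equiv f^p\pmod{pR}$. One puts $(\sum f_nt^n)^\si=\sum\si(f_n)t^{pn}$ and replaces the substitution $z\mapsto z^p$ by $\si$. The constant terms may be zero divisors, or zero, since the argument never divides by them.

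\end{document}
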